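\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lr}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sz}{\mathsf{z}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\av}{av}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title[The cubic Boussinesq equation above scaling]{Norm inflation and a priori bounds for the cubic Boussinesq equation above the scaling-critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

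\begin{document}

\begin{abstract}
We study the cubic Boussinesq equation on the line in $H^s$ with $-\frac12<s<0$, the range left open by Okamoto, Nonlinear Anal. 157 (2017), 44--61.
For the focusing equation, we prove norm inflation at every datum for some $s>-\frac12$, although the approximating Schr\"odinger equation is globally well-posed there.
For the defocusing equation, we prove global a priori bounds for large data, and continuity of the flow map on a residual set, in the whole range.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the cubic Boussinesq equation
\begin{equation}\label{B}
\partial_t^2u-\partial_x^2u+\partial_x^4u+\mathfrak a\,\partial_x^2(u^3)=0,
\end{equation}
where $u:\R\times\R\to\R$, and $\mathfrak a=1$ (focusing) or $\mathfrak a=-1$ (defocusing).
The cubic term is the leading nonlinearity in the model of Falk et al. \cite{FLS} for shape-memory alloys.
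We write \eqref{B} as the system
\begin{equation}\label{sys}
\partial_tu=\partial_xw,\qquad \partial_tw=\partial_x(u-\partial_x^2u-\mathfrak a u^3)
\end{equation}
for $\vec u=(u,w)$ in $\cH^s:=H^s(\R)\times H^{s-1}(\R)$.
The scaling-critical index is $s=-\frac12$.

Local well-posedness holds for $s\ge0$ (\cite{Lin,Far}), and Farah and Linares \cite{FL} proved global well-posedness of the defocusing equation for $s>\frac23$.
Geba et al. \cite{GHK} showed that the flow map is not $C^3$ for $s<-\frac23$.
Okamoto \cite{Oka} proved norm inflation at every datum for $s\le-\frac12$.
His theorem is stated for $\mathfrak a=1$, but the proof perturbs only $u(0)$ and does not see the sign of $\mathfrak a$.

At high frequencies, \eqref{B} is approximated by the cubic Schr\"odinger equation.
For that equation, a priori bounds were obtained for $s>-\frac1{12}$ in \cite{CCT} and for $s\ge-\frac14$ in \cite{KT12}.
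Complete integrability gives a priori bounds \cite{KT18,KVZ} and global well-posedness \cite{HKV} for all $s>-\frac12$, for both signs.
One may therefore expect that $-\frac12$ is the threshold for norm inflation of \eqref{B}.
For the focusing equation this is false.

\begin{thm}\label{thm:foc}
Let $\mathfrak a=1$, $s\le-\frac12+\frac1{1800}$, and $\sigma\in\R$.
Given $\vec u_0\in\cH^s$ and $\eps>0$, one can find $t_\eps\in(0,\eps)$ and a smooth solution $\vec u$ of \eqref{sys} on $[0,t_\eps]$ such that
\[
\|\vec u(0)-\vec u_0\|_{\cH^s}<\eps,\qquad \|\partial_tu(t_\eps)\|_{H^\sigma}>\eps^{-1}.
\]
\end{thm}

Thus the flow has no point of continuity in $\cH^s$.
By density, the same holds for $(u,\partial_tu)$ in $H^s\times H^{s-2}$.
For the defocusing equation the expectation is correct.
In this case, conservation of energy gives a global flow map $\Phi:\cH^1\to C(\R;\cH^1)$.

\begin{thm}\label{thm:def}
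Let $\mathfrak a=-1$ and $-\frac12<s<0$.
\begin{itemize}
\item[(i)] For any $\theta>0$, there is $C=C(s,\theta)$ such that for all $\vec u_0\in\cH^1$ and $t\in\R$,
\[
\|\Phi(\vec u_0)(t)\|_{\cH^s}\le C\lr t^\theta(1+\|\vec u_0\|_{\cH^s})^C\|\vec u_0\|_{\cH^s}.
\]
\item[(ii)] The map $\Phi$ extends to a dense $G_\delta$ subset of $\cH^s$ containing $\cH^1$, and the extension is continuous from the $\cH^s$ topology to $C([-T,T];\cH^s)$ for every $T$.
\end{itemize}
\end{thm}

By Okamoto's result, both assertions fail for $s\le-\frac12$.
Theorem \ref{thm:def} also shows that Theorem \ref{thm:foc} cannot follow from an argument that ignores the sign of $\mathfrak a$, such as the power series method.

\begin{rmk}
The number $\frac1{1800}$ is not optimized, and we do not determine the focusing threshold.
The component that inflates in Theorem \ref{thm:foc} is $\partial_tu$, whereas it is $u$ in \cite{Oka}.
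We do not know whether the set in Theorem \ref{thm:def} (ii) is all of $\cH^s$.
\end{rmk}

For Theorem \ref{thm:foc} we use the equation
\begin{equation}\label{S}
i\partial_tv+\partial_x^2v+\tfrac13(v+\bar v)^3-\tfrac m2(v+\bar v)=0 .
\end{equation}
If $m=1$, then $\sqrt{2/3}\,(v+\bar v,\,i\partial_x(v-\bar v))$ solves \eqref{sys} with $\mathfrak a=1$.
The scaling $v\mapsto Nv(N^2t,Nx)$ replaces $m$ by $N^2m$.

The mechanism is as follows.
The terms of \eqref{S} without phase rotation symmetry give small solitons an internal mode.
When a soliton vibrating in this mode crosses a long wave train of suitable frequency, it converts a small part of the train to frequency zero, where the $H^s$ weight is largest.
We construct this interaction as an exact time-periodic solution in a wide strip, in the spirit of Groves and Schneider \cite{GS}.
The internal mode is that of the cubic-quintic Schr\"odinger equation, found in \cite{PKA} and studied in \cite{Mar}.
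We then pass to a solution on the line by a gluing argument that requires no stability of the soliton.
It uses Gaussian weights and the Appell transform, which are familiar from unique continuation \cite{EKPV}.

The proof of Theorem \ref{thm:def} combines almost conservation of the energy with interaction Morawetz estimates, an idea that goes back to \cite{CKSTT}; see \cite{PV} for such estimates in one dimension.
The closest works are those of Ifrim and Tataru \cite{IT1,IT4} on small solutions of defocusing cubic equations with phase rotation symmetry, and of Ifrim, Martinez and Tataru \cite{IMT} on Schr\"odinger equations at low regularity.
From \cite{IT1} we borrow the scheme of corrected density-flux identities and of a bootstrap for $L^6$ and bilinear norms.
Here there is no phase rotation symmetry, and the low frequencies are large and controlled only by their energy.
The main additional step is to remove the action of high frequencies on low ones, down to the scaling (Lemmas \ref{lem:high} and \ref{lem:flat}).

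In \S\ref{sec:glue} we prove the gluing result, and in \S\ref{sec:foc} we prove Theorem \ref{thm:foc}.
In \S\ref{sec:acl} we establish an almost conservation law, from which Theorem \ref{thm:def} is deduced in \S\ref{sec:def}.
The last two sections are independent of \S\S\ref{sec:glue}--\ref{sec:foc} and reuse letters.

We close this section with some notation.
We fix an even $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$.
We write $L^p_TX=L^p([0,T];X)$, $\|f\|_{\mathcal FL^1}=\|\widehat f\|_{L^1}$, and $\lr x=(1+x^2)^{1/2}$.
A smooth solution is one that is continuous in every Sobolev space.
The symbols $\lesssim$, $\sim$, $\ll$ have their usual meaning.

\section{Abstract gluing theory}\label{sec:glue}

Put $y=x-2t$.
For $T\ge2$ and $L>0$, define the weight
\[
\phi(t,y)=\frac{2T\,(L-|y|)_+^2}{64T^2+t^2},\qquad 0\le t\le T .
\]
For any splitting $F=F_-+F_+$, a solution of $i\partial_tr+\partial_x^2r=F$ is given by
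\begin{equation}\label{duh}
r(t)=-i\int_0^te^{i(t-t')\partial_x^2}F_-(t')\,dt'+i\int_t^Te^{i(t-t')\partial_x^2}F_+(t')\,dt' .
\end{equation}
We choose the splitting so that $r$ is extremely small near $y=0$.

Sources in $\{\pm y\ge0\}$ are treated separately.
We remove the Galilean factor $e^{i(x-t)}$ and use the coordinate $p=L\mp y$, which leaves the free equation unchanged.
Note that $(L-|y|)_+\le p_+$, with equality on the support of the source.

\begin{lem}\label{lem:out}
Let $\sigma\in\{0,3\}$, and let $F$ be supported in $\{\pm y\ge L+2\sigma T\}$.
There is a splitting by bounded Fourier multipliers for which
\[
\|e^{2\phi}r\|_{L^\infty_TL^2}\lesssim\|F\|_{L^1_TL^2},\qquad \|r\|_{L^\infty_TL^\infty}\lesssim\|F\|_{L^1_T\mathcal FL^1}.
\]
If $\sigma=3$, then also $\|\widehat r(0)\|_{L^2(-1,1)}\lesssim e^{-T}\|F\|_{L^1_TL^2}$.
\end{lem}

\begin{proof}
Let $\vartheta(\xi)=\pi^{-1/2}\int_{\sqrt T(\xi-\sigma)}^\infty e^{-a^2}da$ and $F_-=\vartheta(-i\partial_p)F$.
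For $k\ge0$, we have $|\vartheta(\xi+ik)|\le e^{Tk^2-T(\xi-\sigma)_+^2}$.
Hence
\[
|e^{-it(\xi+ik)^2}\vartheta(\xi+ik)|\le e^{2\sigma Tk+2Tk^2}\qquad(0\le t\le T).
\]
The same bound holds for $1-\vartheta$ when $-T\le t\le0$.
Conjugating by $e^{kp}$ with $k=p_0/4T$ gives
\[
\|r(t)\|_{L^2(p\ge p_0)}\lesssim e^{-p_0^2/8T}\|F\|_{L^1_TL^2}\qquad(p_0\ge0),
\]
and the unweighted $L^2$ bound is clear.
Since $2\phi\le p_+^2/16T$, the first estimate follows.
The second is immediate.
For the last, the original frequencies in $[-1,1]$ correspond to $|\xi|\le2$, where $1-\vartheta\le e^{-T}$.
\end{proof}

\begin{prop}\label{prop:glue}
Let $T^{3/4}\le L\le T$, and let $P(y)\ge0$ be supported in $\{|y|\le L/2\}$.
Assume that
\[
\theta^2:=\frac{T\log T}L\big(\|P\|_{L^2}^2+\|P\|_{L^\infty}^2\big)\ll1,\qquad T(\alpha^2+m)\ll1 .
\]
Let $v^a\in C([0,T];L^2)\cap L^4_TL^\infty$ satisfy $|v^a+\overline{v^a}|\lesssim P(y)+\alpha$.
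Suppose that $v^a$ solves \eqref{S} up to an error $E$ with $\|e^\phi E\|_{L^1_TL^2}\ll T^{-1/4}$.
Then \eqref{S} has a solution $v$ in the same class with
\[
\|v-v^a\|_{L^\infty_TL^2}\lesssim\|e^\phi E\|_{L^1_TL^2}.
\]
\end{prop}

\begin{proof}
Set $\|r\|_X=\|e^\phi r\|_{L_T^\infty L^2}+\|r\|_{L^4_TL^\infty}+\|Pe^\phi r\|_{L^2_TL^2}$.
We construct a linear splitting for which $F=F_1+PF_2$ gives
\begin{equation}\label{lin}
\|r\|_X\lesssim\|e^\phi F_1\|_{L^1_TL^2}+\theta\|e^\phi F_2\|_{L^2_TL^2}.
\end{equation}
This suffices.
Indeed, the nonlinear terms at $v^a+r$ and $v^a+r'$ differ by at most $C(P^2+\alpha^2+m+|r|^2+|r'|^2)|r-r'|$, and $\|r^2\|_{L^1_TL^\infty}\le T^{1/2}\|r\|_X^2$.
So the contraction principle applies to $r=v-v^a$.

On $\{|y|\ge L\}$ we use Lemma \ref{lem:out} with $\sigma=0$ and the Strichartz estimate.
This gives \eqref{lin}, because $\phi\gtrsim T^{1/2}$ on the support of $P$.

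For $F$ supported in $\{0\le\pm y\le L\}$, put
\[
G(t,p)=e^{-p^2/4(8T+it)},\qquad F_-=G\,\Pi_-(F/G),\qquad F_+=G\,\Pi_+(F/G),
\]
where $\Pi_-$ and $\Pi_+$ project to negative and positive frequencies in $p$.
We have $e^\phi\le|G|^{-1}$, with equality on the support of $F$.
Thus $\|F_\pm\|_{L^2}\le\|e^\phi F\|_{L^2}$.
If $F=PF_2$, then $F$ is supported in $p\ge L/2$, and the Cauchy kernel of $\Pi_\pm$ gives
\[
\|F_\pm\|_{L^2}\lesssim T^{1/4}L^{-1}\|e^\phi F\|_{L^1}+e^{-c\sqrt T}\|e^\phi F\|_{L^2}\lesssim\theta T^{-1/2}\|e^\phi F_2\|_{L^2}.
\]
These bounds control $r$ in $L^\infty_TL^2\cap L^4_TL^\infty$.

It remains to estimate $r/G$ for $p>0$.
Let $t>t'$ and $\Lambda=\frac{8T+it'}{8T+it}$, so that $|\Lambda|\sim1$ and $-\arg\Lambda\sim(t-t')/T$.
The explicit evolution of $G(t')e^{i\xi p}$ shows that, for $p,p'>0$, the kernel of $G(t)^{-1}e^{i(t-t')\partial_p^2}G(t')\Pi_-$ is
\[
\frac{\Lambda^{1/2}}{2\pi}\int_{-\infty}^0e^{i\xi(\Lambda p-p')-i\Lambda(t-t')\xi^2}d\xi
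=\frac1{2\pi}\int_{-\infty}^0e^{i\xi\Lambda^{1/2}p}\,e^{-i(t-t')\xi^2}\,e^{-i\xi\Lambda^{-1/2}p'}d\xi .
\]
Here we have rotated the contour through a sector in which the integrand decays exponentially.

The first and last factors on the right are kernels of Laplace transforms along rays, which are uniformly bounded on $L^2$ of a half-line.
They are $O(e^{-c|\xi|p|t-t'|/T})$ and $O(e^{-c|\xi|p'|t-t'|/T})$, respectively.
Using also the Hilbert--Schmidt norm, we see that each of these transforms, multiplied by $P$, has norm at most a constant times
\[
\varrho(t-t')=\min\Big\{\|P\|_{L^\infty},\ \|P\|_{L^2}\Big(\frac T{L|t-t'|}\Big)^{1/2}\Big\}.
\]
The case $t<t'$ with $\Pi_+$ is the same.
Since $\|\varrho\|_{L^2(-T,T)}\lesssim\theta$, Young's inequality in time yields \eqref{lin}.
\end{proof}

\section{Proof of Theorem \ref{thm:foc}}\label{sec:foc}

Let $q$ be a large integer, $\kappa\in[1/q,2/q]$, and $\lambda=1-\kappa^2$.
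Define $\eta>0$ by $1+\eta^{-2}=q\lambda$, so that $q\eta^2\to1$ as $q\to\infty$.
We set
\[
z=\eta^{300},\quad\alpha=\eta^{593},\quad T=\eta^{-897-\frac18},\quad m=T^{-2},\quad L=\eta^{\frac12}T,\quad L_1=\eta^{-1000},
\]
and $M=2000$.
Here $z$ and $\alpha$ will be the amplitudes of the internal mode and of the wave train.

With $\tau=\eta^2t$, $Y=\eta y$, $v=\eta V$, and $U=V+\overline V$, the equation \eqref{S} becomes
\begin{equation}\label{eqV}
\cD V=\tfrac13U^3-\tfrac m{2\eta^2}U,\qquad \cD=-i\partial_\tau+2i\eta^{-1}\partial_Y-\partial_Y^2 .
\end{equation}
Put $\Theta=Y/\eta+q\lambda\tau$.
We work with time-periodic functions
\[
V=e^{i\Theta}\sum_{\ell\in\mathbb Z}\psi_\ell(Y)e^{-i\ell\lambda\tau},\qquad\psi_\ell(-Y)=\overline{\psi_\ell(Y)} .
\]
This class is closed under products and conjugation, and all operators below preserve it.
We write $V=O(\varpi(Y))$ if $\sum_\ell\|\psi_\ell/\varpi\|_{L^\infty}\lesssim1$, and $\av V$ for the time average.

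The operator $\cD$ acts on $\psi_\ell$ as $-\partial_Y^2+1-\ell\lambda$.
With $\rho=\frac12\sech^2Y$, we define $\cG$ coefficientwise as follows.
\begin{itemize}
\item For $\ell\le0$, $\cG_\ell=(-\partial_Y^2+1-\ell\lambda)^{-1}$.
\item $\cG_1f=(-\partial_Y^2+\kappa^2)^{-1}\big(f-\rho\int\chi(\kappa Y)f\,dY\big)$.
\item For $\ell\ge2$, $\cG_\ell f$ is the solution with zero Cauchy data at $Y=0$.
\end{itemize}
Then $\cD\cG F-F$ is a real multiple of $\rho_*:=\rho e^{i\Theta-i\lambda\tau}$.
For $\ell\ne1$, the kernels of $\lr\ell^{1/2}\cG_\ell$ and $\partial_Y\cG_\ell$ are uniformly bounded.
Thanks to the subtraction, $\cG_1$ maps $O(e^{-|Y|/2})$ to $O(e^{-\kappa|Y|})$.
Hence $\cG$ maps
\begin{equation}\label{Gb}
O(e^{-|Y|/2})\text{ to }O(1),\quad O(e^{-\kappa|Y|/2})\text{ to }O(\kappa^{-2}),\quad O(1)\text{ to }O(\kappa^{-2}+|Y|).
\end{equation}

Let $Q=\sqrt2\sech Y$, so that $Q''=Q-Q^3$.

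\begin{lem}\label{lem:inv}
Let $U_0=2Q\cos\Theta+O(\eta^2e^{-|Y|/2})$, and put
\[
\cK_0V=\cG\big[Q^2(2V+e^{2i\Theta}\overline V)\big],\qquad\cK V=\cG\big[U_0^2(V+\overline V)\big].
\]
For large $q$, the operators $1-\cK_0$ and $1-\cK$ have uniformly bounded inverses on the space $O(e^{|Y|/4})$.
\end{lem}

\begin{proof}
The operator $\cK_0$ couples only $(a,b)=(\psi_\ell,\overline{\psi_{-\ell}})$, $\ell\ge0$.
This block is compact and has norm $O(\lr\ell^{-1/2})$.
Each block converges in norm as $\kappa\to0$, at rate $O(\kappa)$, and the limit of $\cG_1f$ is $-\frac12|\cdot|*(f-\rho\int f)$.
So for $1-\cK_0$ it suffices to show that the limiting blocks have no nonzero fixed point.
Any fixed point is bounded.

For $\ell=0$, the real part is even and is annihilated by $-\partial_Y^2+1-3Q^2$.
The imaginary part is odd and is annihilated by $-\partial_Y^2+1-Q^2$.
The kernels are spanned by $Q'$ and $Q$, respectively, so both parts vanish.

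For $\ell\ge1$, consider
\begin{equation}\label{ode}
(-\partial_Y^2+1-\ell)a=Q^2(2a+b),\qquad(-\partial_Y^2+1+\ell)b=Q^2(a+2b).
\end{equation}
Direct substitution gives the solutions (see \cite{Kau})
\begin{align*}
&e^{ikY}\big((\tanh Y-ik)^2,\,-\sech^2Y\big),&&k^2=\ell-1,\\
&e^{-kY}\big(-\sech^2Y,\,(\tanh Y+k)^2\big),&&k^2=\ell+1.
\end{align*}
If $\ell\ge2$, the bounded solutions are spanned by the first two.
Their data $(a(0),a'(0))=(-k^2,-ik(k^2+2))$ are linearly independent, so a fixed point vanishes.

If $\ell=1$, the derivative of the first family at $k=0$ grows linearly.
Thus the bounded solutions are the multiples of
\[
(a_0,b_0)=(\tanh^2Y,\,-\sech^2Y).
\]
A fixed point solves \eqref{ode} with a multiple of $\rho$ added to the first equation.
Pairing with $(a_0,b_0)$ shows that this multiple is zero, since $\int\rho a_0=\frac13$.
Moreover, $a$ has opposite limits at $\pm\infty$.
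Hence $(a,b)=0$.

Finally, let $\Pi$ project to $|\ell|\le q/2$.
In operator norm, $(1-\Pi)\cK=O(\eta)$, $\Pi\cK=O(1)$, and $\Pi(\cK-\cK_0)\Pi=O(\eta^2)$, because $e^{2i\Theta}$ shifts $\ell$ by $2q$.
Thus $1-\cK$ is within $O(\eta)$ of a uniformly invertible block triangular operator.
\end{proof}

We next construct the soliton $V_0$, its internal mode $V_1$, the wave train $V_2$, and their interaction $V_3$.
We write $U_k=V_k+\overline{V_k}$.

\begin{lem}\label{lem:formal}
There are finite sums $V_0,\dots,V_3$ of terms $e^{in\Theta-ij\lambda\tau}g(Y)$ and a real number $\mu_1$, continuous in $\kappa$, such that
\begin{align*}
\cD V_0&=\tfrac13U_0^3,&\cD V_1&=U_0^2U_1+\mu_1\rho_*,\\
\cD V_2&=U_0^2U_2,&\cD V_3&=U_0^2U_3+2U_0U_1U_2
\end{align*}
up to errors $O(\eta^Me^{-|Y|/2})$.
The index $n$ is odd in $V_0,V_1$ and even in $V_2,V_3$.
The index $j$ is $0$ in $V_0$, $\pm1$ in $V_1,V_2$, and $0,\pm2$ in $V_3$.
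We have
\[
V_0=Qe^{i\Theta}+O(\eta^2e^{-|Y|/2}),\qquad V_1=O(e^{-\kappa|Y|}),\qquad V_2,V_3=O(1),
\]
with the same bounds for the derivatives of the coefficients $g$.
Furthermore, $(1-\frac\eta{2i}\partial_Y)\av V_3=O(\eta^M)$ at $Y=0$, and
\begin{gather}
\tfrac13\mu_1=2\kappa-\tfrac{76}{27}\eta^2+O(\eta^3),\label{mu}\\
\int\av\big(U_0^2U_3+2U_0U_1U_2\big)\,dY=-\tfrac{11}3\sqrt2\pi\,\eta^2+O(\eta^3+|\mu_1|).\label{raman}
\end{gather}
\end{lem}

\begin{proof}
On the coefficient of $e^{in\Theta-ij\lambda\tau}$, the operator $\cD$ acts as
\[
\eta^{-2}n(n-1)-2i\eta^{-1}(n-1)\partial_Y+n-j\lambda-\partial_Y^2 .
\]
For $n\ne1$, we define a right inverse $\mathcal P$ modulo $O(\eta^M)$ on smooth, exponentially decaying functions.
If $n\ne0$, it is a truncated Neumann series, so that $\mathcal Pf=\frac{\eta^2}{n(n-1)}f+O(\eta^3)$.
If $n=0$, the operator is $-(\partial_Y-ik_j)(\partial_Y-ik_j')$, where $k_j=-\frac12\eta j\lambda+O(\eta^3)$ and $k_j'=2\eta^{-1}-k_j$.
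With $I=\int_0^Ye^{ik_j(Y-Y')}f(Y')\,dY'$, we then take
\begin{equation}\label{P0}
\mathcal Pf=\sum_{r=0}^{M}\frac{(\partial_Y-ik_j)^rI}{(i(k_j'-k_j))^{r+1}}=\frac\eta{2i}I-\frac{\eta^2}4f+O(\eta^3).
\end{equation}

As first approximations of $V_0,\dots,V_3$, we take
\[
Qe^{i\Theta},\qquad(1-\cK_0)^{-1}\big[(e^{-\kappa|\cdot|}*\rho)e^{i\Theta-i\lambda\tau}\big],\qquad e^{i(k_1Y-\lambda\tau)},\qquad0 .
\]
Given a residual $O(\eta^ke^{-|Y|/2})$, we first remove its harmonic $n=1$ by $(1-\cK_0)^{-1}\cG$, modulo $\rho_*$.
We then remove the other harmonics by $\mathcal P$.
The new residual is $O(\eta^{k+1}e^{-|Y|/2})$.
In the nonlinear equation for $V_0$, note that the initial residual has no harmonic $n=1$.
Finitely many steps give everything except \eqref{mu} and \eqref{raman}.
The assertion at $Y=0$ follows from \eqref{P0} with $j=0$.

In the rest of the proof, we treat $z$ as a formal variable and compute modulo $z^2$.
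Let $[\,\cdot\,]_n$ denote the coefficient of $e^{in\Theta}$, and put $\psi=[V_0+zV_1]_1$ and $A=U_0+zU_1$.
The formula for $\mathcal P$ with $n=-1,\pm3$ gives
\begin{equation}\label{harm}
[A]_1=\psi+\tfrac12\eta^2|\psi|^2\psi+O(\eta^3),\qquad[A]_3=\tfrac1{12}\eta^2\psi^3+O(\eta^3).
\end{equation}
Therefore, $[\frac13A^3]_1=|\psi|^2\psi+\beta|\psi|^4\psi+O(\eta^3)$ with $\beta=\frac{19}{12}\eta^2$.
These errors decay exponentially in $Y$.

Since $(-\partial_Y^2+1-3Q^2)(Q^3-4Q)=3Q^5$, we get
\[
[V_0]_1=Q_\beta+O(\eta^3),\qquad Q_\beta=Q+\tfrac\beta3(Q^3-4Q).
\]
Write $[V_1]_1=ae^{-i\lambda\tau}+\bar be^{i\lambda\tau}$.
Up to $O(\eta^3e^{-|Y|/2})$, we have
\begin{equation}\label{ab}
\begin{aligned}
\big(-\partial_Y^2+1-3Q^2-\beta(7Q^4-8Q^2)\big)(a+b)&=\lambda(a-b)+\mu_1\rho,\\
\big(-\partial_Y^2+1-Q^2-\tfrac\beta3(5Q^4-8Q^2)\big)(a-b)&=\lambda(a+b)+\mu_1\rho .
\end{aligned}
\end{equation}
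By the construction and the proof of Lemma \ref{lem:inv},
\[
(a,b)=(a_0,b_0)+O(\eta^2e^{|Y|/4}),\qquad \kappa^2\int a=2\kappa+O(\eta^M).
\]
Pair the equations \eqref{ab} with $a_0+b_0=1-Q^2$ and $a_0-b_0=1$, respectively, and add them.
This yields
\[
2\kappa=\frac{\mu_1}3+\frac\beta2\int\Big\{(7Q^4-8Q^2)(1-Q^2)^2+\frac{5Q^4-8Q^2}3\Big\}dY+O(\eta^3).
\]
The integrals of $Q^2,Q^4,Q^6,Q^8$ are $4,\frac{16}3,\frac{128}{15},\frac{512}{35}$.
Hence the last integral is $\frac{32}9$, which proves \eqref{mu}.

For \eqref{raman}, let $B=U_2+zU_3$ and $B_*=2\cos(k_1Y-\lambda\tau)$.
The source $A^2B$ is real, and $k_{-j}=-k_j+O(\eta^3)$.
So the terms $\frac\eta{2i}I$ in \eqref{P0} cancel in $B$ up to $O(\eta^3\lr Y)$.
With the same accuracy,
\[
[B]_0=B_*(1-\eta^2|\psi|^2),\qquad[B]_2=\big(\tfrac12+\tfrac16\big)\eta^2\psi^2B_* .
\]
Together with \eqref{harm}, this gives
\[
[A^2B]_0=B_*\big(2|\psi|^2+\tfrac43\eta^2|\psi|^4\big)+O(\eta^3e^{-|Y|/4}).
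\]
We take the coefficient of $z$ and average in time.
The left-hand side of \eqref{raman} is then
\[
4\operatorname{Re}\int Q_\beta(a+b)e^{-ik_1Y}\big(1+\tfrac43\eta^2Q^2\big)dY+O(\eta^3).
\]
Here $Q_\beta(a+b)=Q''+O(\eta^2e^{-|Y|/2})$.
Pairing the second equation of \eqref{ab} with $Q_\beta$ shows that $\int Q_\beta(a+b)=O(\eta^3+|\mu_1|)$.
The main term is therefore
\[
-4k_1^2\int Q+\frac{16}3\eta^2\int Q^2Q''.
\]
Since $\int Q=\sqrt2\pi$ and $\int Q^2Q''=-\frac12\int Q$, we obtain \eqref{raman}.
\end{proof}

We now produce an exact solution in a strip.
The function $Z$ below is its component of zero frequency, and \eqref{jump} says that $Z$ jumps across the soliton.

\begin{prop}\label{prop:per}
For large $q$, there is $\kappa\in[1/q,2/q]$ for which \eqref{eqV} has a periodic solution $V=V_0+\widetilde V$ on $\{|Y|\le L_1\}$ with
\begin{equation}\label{Vt}
\widetilde V,\ \eta\partial_Y\widetilde V=O(ze^{-\kappa|Y|}+\alpha).
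\end{equation}
The function $Z=(1-\frac\eta{2i}\partial_Y)\av V$ satisfies
\begin{equation}\label{jump}
\eta Z=iJ_0+iJ\mathbf 1_{Y<0}+O(z\alpha e^{-\kappa|Y|/2}+\eta^{967}),
\end{equation}
where $J_0,J\in\R$, $|J_0|\lesssim z\alpha$, and $|J|\sim\eta^{897}$.
Finally, if $\chi_1\in C_c^\infty(\R\setminus\{0\})$, then $\chi_1(y/L_1)\partial_y^k(\eta V)$ has $\mathcal FL^1$ norm $O(\alpha)$ for $k=0,1$.
\end{prop}

\begin{proof}
Let $V_4=(1-\cK)^{-1}\cG[U_0U_1^2]=O(1)$.
We look for a solution in the form
\[
V=V_0+zV_1+\alpha V_2+z\alpha V_3+z^2V_4+R .
\]
When $R=0$, the residual is $O(z^3e^{-\kappa|Y|}+\alpha^3)$ modulo $\rho_*$.
By \eqref{Gb} and Lemma \ref{lem:inv}, the operator $(1-\cK)^{-1}\cG=\cG+\cK(1-\cK)^{-1}\cG$ maps it to $O(\varpi)$, where
\[
\varpi=\eta^3z\alpha+\alpha^3|Y| .
\]

We cut off all sources except $U_0^2(R+\overline R)$ to $\{|Y|\le L_1\}$, where $\varpi\ll\alpha$.
The remaining terms containing $R$ have Lipschitz coefficient $O(ze^{-\kappa|Y|}+\alpha^2)$.
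From the kernels of $\cG_\ell$, the resulting map on a ball of the space $O(\varpi)$ has Lipschitz constant $O(z\kappa^{-2}+\alpha^2L_1)=o(1)$.
Its fixed point depends continuously on $\kappa$ and solves \eqref{eqV} up to $\mu\rho_*$, where $\mu=z\mu_1+O(z^2)$ is real.
By \eqref{mu} and $2<\frac{76}{27}<4$, the function $\mu$ changes sign on $[1/q,2/q]$.
We choose $\kappa$ with $\mu=0$; then $\mu_1=O(z)$.

The functions $V_4$ and $R$ lie in the range of $\cG$, and the other terms have $|\ell|\lesssim\eta^{-2}$.
This gives \eqref{Vt}, and the bound for $\widetilde V$ remains true if $\psi_\ell$ is multiplied by $\eta\lr\ell^{1/2}$.

We have $Z'=\frac\eta{2i}\av\cD V$, which is purely imaginary.
Also $Z(0)=O(\eta^M)$, by Lemma \ref{lem:formal} and the definition of $\cG_q$.
In units of $\lambda$ and modulo $2q$, the time frequencies of $U_0,U_1,U_2,U_4$ lie in
\[
\{q\},\qquad\{q\pm1\},\qquad\{\pm1\},\qquad\{q,q\pm2\},
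\]
respectively.
Among their triple products, only $U_0U_1U_2$ and $U_4U_1U_2$ can have nonzero average.
Consequently,
\[
\av\cD V=z\alpha\av(U_0^2U_3+2U_0U_1U_2)+O\big(\eta^3z\alpha e^{-|Y|/2}+z^2\alpha e^{-\kappa|Y|/2}+\alpha^5L_1\big).
\]
Since $\eta^4z\alpha=\eta^{897}$ and $\eta^2\alpha^5L_1^2=\eta^{967}$, integration and \eqref{raman} give \eqref{jump}.

For the last assertion, note that $\cD V=O(\alpha^3)$ when $|Y|\sim\eta L_1$.
We use the inequality $\|g\|_{\mathcal FL^1}^2\lesssim\|g\|_{L^2}\|g'\|_{L^2}$ for each $\ell$; all the following bounds are summable in $\ell$.
For $\ell\ge2$ and $k^2=\ell\lambda-1$, the function $e^{-ikY}(\psi_\ell'+ik\psi_\ell)$ is $O(\alpha/\eta)$ and has derivative $O(\alpha^3)$.
After the cutoff, its $\mathcal FL^1$ norm is thus $O(\alpha/\eta)$.
For $\ell\le1$, the equation gives $\psi_\ell,\psi_\ell'=O(\kappa^{-2}\alpha^3)$, and $L_1^{1/2}\kappa^{-2}\alpha^3\ll\alpha$.
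\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:foc}]
Let $H$ be smooth, with $H=1$ on $(-\infty,-2]$ and $H=0$ on $[-1,\infty)$.
We put
\[
v_1=\chi(y/L_1)\big\{\eta V-iJ_0-iJH(x/L)\big\}.
\]
Purely imaginary terms do not enter the nonlinearity.
So $v_1$ solves \eqref{S} on $[0,T]$ up to $E_1+E_2$, where $E_1=-iJL^{-2}H''(x/L)$ is supported in $y\le-L$, and $E_2$ is supported in $L_1\le|y|\le2L_1$.
Proposition \ref{prop:per} gives $\|E_2\|_{\mathcal FL^1}\lesssim\alpha/L_1+\alpha^3$, and hence $\|E_2\|_{L^1_TL^2}\lesssim\eta^{195}$.

Apply Lemma \ref{lem:out} to the two halves of $-E_2$, with $\sigma=3$ and $L_1/2$ in place of $L$.
We obtain $r_1$ with $|r_1|\lesssim\alpha$ and $\|r_1\|_{L^\infty_TL^2}\lesssim\eta^{195}$, and
\begin{equation}\label{r1}
\|r_1(t)\|_{L^2(|y|\le L_1/4)}+\|\widehat r_1(0)\|_{L^2(-1,1)}\lesssim e^{-T}.
\end{equation}
The error $E$ of $v^a=v_1+r_1$ satisfies
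\[
\|e^\phi E\|_{L^1_TL^2}\lesssim|J|TL^{-3/2}+T\alpha^2\eta^{195}\lesssim\eta^{483}\ll\eta^{1/8}T^{-1/2}.
\]
By \eqref{Vt}, Proposition \ref{prop:glue} applies with $\|P\|_{L^2}^2+\|P\|_{L^\infty}^2\lesssim\eta$, because $T/L=\eta^{-1/2}$.
Using \eqref{jump} and $|J|L^{1/2}\sim\eta^{1/8}T^{-1/2}$, we obtain an exact solution
\begin{equation}\label{dec}
v(t)=iJ\mathbf 1_{[0,2t]}+v_2(t)+r_1(t)+O_{L^2}(\eta^{1/8}T^{-1/2}),
\end{equation}
where $v_2=\chi(y/L_1)\eta(V-Z)$.

We claim that
\begin{equation}\label{v2}
\|\widehat v_2(t)\|_{L^2(-k,k)}^2\lesssim\eta\min(k,1)\qquad(k>0).
\end{equation}
The contribution of $V_0$ obeys this bound, since it consists of terms $\eta e^{in\Theta}g(\eta y)$ with $n\ne0$ and $g$ in a bounded set of Schwartz functions.
Let $\partial_\tau^{-1}$ be the antiderivative on nonzero time frequencies, and zero on time frequency zero.
The definitions of $\cD$ and $Z$ give
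\[
\eta(\widetilde V-Z)=\partial_y\Big\{i\partial_\tau^{-1}\big(\partial_Y\widetilde V-2i\eta^{-1}\widetilde V\big)+\frac\eta{2i}\av\widetilde V\Big\}+i\eta\partial_\tau^{-1}\cD\widetilde V,
\]
and $\cD\widetilde V=O(ze^{-\kappa|Y|}+\alpha^3)$.
By \eqref{Vt}, the rest of $v_2$ is $O(\eta)$ in $L^2$ and equals $\partial_yg_1+g_2$ with $\|g_1\|_{L^2}+\|g_2\|_{L^1}\lesssim\eta$.
This proves \eqref{v2}.

Now $\widetilde v(t,x)=Tv(T^2t,Tx)$ solves \eqref{S} with $m=1$ on $[0,1/T]$.
Let $s_0=-\frac12+\frac1{1800}$.
From \eqref{r1}--\eqref{v2},
\[
\|\widetilde v(0)\|_{H^{s_0}}^2\lesssim\eta T^{1+2s_0}+\eta^{1/4}\to0\qquad(q\to\infty).
\]
For the same reasons, $\widetilde v(1/T)-iTJ\mathbf 1_{[0,2]}\to0$ as a distribution on $(-3,3)$.
Since $T|J|\sim\eta^{-1/8}$, the $H^\sigma$ norm of $i\partial_x^2(\widetilde v-\overline{\widetilde v})(1/T)$ tends to infinity.
By the standard $L^2$ theory, $\widetilde v$ is a limit of smooth solutions in $C([0,1/T];L^2)$.
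This proves the theorem for $\vec u_0=0$.

In general, we may assume by density that $\vec u_0$ is a Schwartz function.
Its solution exists on $[0,1/T]$ for large $q$.
Add to it the solution just constructed, translated by $x_0$.
The sum solves \eqref{sys} up to an error that tends to zero in $L^1_t\cH^1$ as $x_0\to\infty$.
Since $H^1$ is an algebra, Gronwall's inequality shows that the true solution with the same data is arbitrarily close to the sum in $\cH^1$.
We may assume $\sigma\le-1$, so this completes the proof.
\end{proof}

\section{Almost conservation law for the defocusing equation}\label{sec:acl}

After scaling, the defocusing system becomes
\begin{equation}\label{def}
\partial_tu=\partial_xw,\qquad\partial_tw=\cM\partial_xu+\partial_x(u^3),\qquad\cM=m-\partial_x^2 .
\end{equation}
Its energy density is $\frac12(w^2+(\partial_xu)^2+mu^2)+\frac14u^4$.
From now on, the frequencies $N,\mu,\nu,\alpha,\beta$ are dyadic.
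Let $P_N$ have symbol $\chi(\xi/N)$, and let $E_N(t)$ be the energy of $P_N\vec u(t)$.

\begin{prop}\label{prop:acl}
Let $0<\delta\le\frac14$ and $\ell\ge2$.
There is $\eps_0>0$ with the following property.
Let $0<m,\eps\le\eps_0$, $c_N=\eps N^{-\delta}$, and $T\ge3$.
If a smooth solution of \eqref{def} satisfies
\begin{equation}\label{hyp}
E_N(t)\le c_N^2N^3\qquad(N\ge1,\ 0\le t\le T),
\end{equation}
then $|E_N(t)-E_N(0)|\lesssim c_N^{9/4}N^3$ for $N\ge T^{1/\ell}$ and $0\le t\le T$.
\end{prop}

Implicit constants in this section depend only on $\delta$ and $\ell$.
Until the final proof, we assume only \eqref{hyp} and $T\ge1$.
We usually prove an estimate at frequency $N$ after rescaling $N$ to $1$.
In that case, we omit the index $1$ from $c$, $S$, $U$, $W$, $e$, $\su$, $\sz$, and $\cR$.

Extend $u$ evenly and $w$ oddly to $2T$-periodic functions of time.
Then $\partial_tu=\partial_xw$ still holds, and
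\[
g:=\partial_tw-\cM\partial_xu=\partial_xf+h,\qquad f=u^3,\qquad h=2w(0)\delta_{t=0}-2w(T)\delta_{t=T}.
\]
We write $\|\cdot\|_p$ for the $L^p$ norm on $(\R/2T\mathbb Z)\times\R$, and $\zeta=(\tau,\xi)$ for the space-time frequency.
With $\omega(\xi)=(m\xi^2+\xi^4)^{1/2}$, we have
\begin{equation}\label{char}
(\tau^2-\omega^2)\widehat u=-i\xi\widehat g=\xi^2\widehat f-i\xi\widehat h .
\end{equation}
Put $\Sigma=\{\tau^2=\xi^4\}$ and $\lambda_j=\tau_j-\operatorname{sgn}(\tau_j)\omega(\xi_j)$.

Let $S_N$ have symbol $\chi(\tau/9N^2)\chi(\xi/N)$.
We set $U_N=S_Nu$ and $W_N=S_Nw$, and we let $e_N$ be their energy density.
For $F=u,w,f,g,h$, we set $F_N=(S_N-S_{N/2})F$.
We use three conventions.
\begin{itemize}
\item As in \cite{Tao}, $L(F_1,\dots,F_n)$ is a superposition of products of space-time translates of the $F_j$, with respect to a measure of mass $O(1)$.
Multilinear multipliers whose rescaled symbols lie in a bounded subset of $C_c^\infty$ have this form.
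Product estimates are always meant uniformly in independent translations of the factors.
\item A \emph{piece} $\su_N$ is the image of $u$ under a multiplier $\psi(\tau/N^2,\xi/N)$, with $\psi$ in a bounded subset of $C_c^\infty(\R^2\setminus\{0\})$.
\item $\sz_N$ is any of $W_N$, $\partial_xU_N$, $m^{1/2}U_N$, $U_N^2$.
\end{itemize}
From $\partial_tu=\partial_xw$, we have $\su_N=N^{-1}L(\sz_{CN})$.
By \eqref{hyp} and Bernstein's inequality,
\begin{equation}\label{fixed}
\begin{gathered}
\|\sz_N\|_{L^\infty_tL^2_x}+\|S_Nh\|_{L^1_tL^2_x}\lesssim c_NN^{3/2},\qquad\|\sz_N\|_\infty\lesssim c_NN^2,\\
\|\su_N\|_\infty\lesssim c_NN,\qquad\|U_N\|_\infty\lesssim c_N^{1/2}N .
\end{gathered}
\end{equation}

Let $B[b]$ be the quadratic form in $u$ with symbol $b(\zeta_1,\zeta_2)$.
We call $b$ \emph{admissible} if it is smooth and compactly supported in $\{\tau_1>0>\tau_2,\ \xi_1\xi_2\ne0\}$.
For such $b$,
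\begin{equation}\label{flux}
\partial_tB[b]-\partial_xB[\gamma b]=iB[(\lambda_1+\lambda_2)b],\qquad\gamma=\frac{\omega(\xi_1)-\omega(\xi_2)}{\xi_1+\xi_2}.
\end{equation}

Fix $\psi=\varphi^3$, where $0\le\varphi\in C_c^\infty(\{\tau>0,\ \xi\ne0\})$ equals $1$ near the arcs $\{\tau=\xi^2,\ 2^{-10}\le|\xi|\le2^{10}\}$.
Let $v_N$ be the piece with symbol $\psi$.
For a large dyadic constant $K_1$, put
\[
\widetilde V_N=S_{4N/K_1}(U_N^2-U_{N/2}^2).
\]
Let $b_N$ be the symbol of $\widetilde V_N$ multiplied by $2\psi(\tau_1/N^2,\xi_1/N)$, and define
\[
V_N=B[b_N],\qquad A_{k,N}=B\Big[\frac{\gamma^kb_N}{\gamma^2-m-(\xi_1+\xi_2)^2}\Big]=N^{k-2}L(\su_N,\su_N).
\]
The denominator is comparable to $N^2$, and $V_N=A_{2,N}-\cM A_{0,N}$.
By symmetry, $\widetilde V_N-V_N=L(\su_N,\su_N)$, with one piece supported off $\Sigma$.

Finally, let $\|G\|_{\cA_N}$ be the infimum of $\int\|\Gamma_\sigma\|_2\,d\sigma$ over the representations $G=\int u^\sigma\Gamma_\sigma\,d\sigma$ in which each $u^\sigma$ is a translate of some $u_{N'}$ with $N/8\le N'\le8N$.

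\begin{prop}\label{prop:st}
There is a constant $D$ such that the following hold for all $N\ge1$, with $X=T$, $d_N=1+XN^{-\ell}$, and $D_N=Dd_N$:
\begin{gather}
\|g_N\|_2^2\le D_Nc_N^2N^5,\qquad\|u_N\|_{L^\infty_xL^2_t}^2\le D_Nc_N^2,\label{H1}\\
\|u_N\|_6^6+\|\partial_x(v_N\overline{v_N})\|_2^2\le D_Nc_N^4N^3,\label{H2}\\
\|\sz_Nu_\nu\|_2^2\le D_Nc_N^2c_\nu^2N^3\qquad(\nu\ge16N).\label{H3}
\end{gather}
Moreover, for $k=0,1$, we can write
\begin{equation}\label{H4}
\mathcal S_{k,N}:=\partial_tA_{k,N}-\partial_xA_{k+1,N}=N^{k-2}(\partial_tG+N\partial_xH+F)
\end{equation}
with $\|G\|_{\cA_N}^2+\|H\|_{\cA_N}^2\le D_Nc_N^2/N$ and $\|F\|_1\le D_Nc_N^2N$.
\end{prop}

The weight $d_N$ allows the lowest frequencies not to disperse at all.

We prove the proposition by descent in $X$.
Since the energy is finite, fixed-time estimates with $G=H=0$ give \eqref{H1}--\eqref{H4} for all large $N$, with $N^{2\delta-1}$ to spare.
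Thus these bounds hold for all $N$ when $X$ is large.
We now assume them for some $X\ge T$, with $\eps_0\le D^{-10}$, and prove them with $CD^{3/4}$ in place of $D$.
If $D$ is large, they then hold for $X/2$, and the proposition follows.

For $N\lesssim1$, we have $d_N\gtrsim T$, and the improved bounds follow from \eqref{fixed}.
The exception is \eqref{H3} with large $\nu$, which follows from the case of a larger $N$.
So in the improvement we may use the hypotheses at frequencies $N/C$.

We first list some consequences of the hypotheses.
By \eqref{char}, a piece $\su_N$ that is supported off $\Sigma$, or that carries a factor $\lambda_j/N^2$, has $L^2$ norm $O(c_N(D_N/N)^{1/2})$.

Call two nonzero points $\zeta_1,\zeta_2$ a \emph{good pair} unless $\zeta_1=\pm\zeta_2\in\Sigma$.
For pieces localized near a good pair, and for $\alpha\ll\mu$, we have, respectively,
\begin{equation}\label{pair}
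\|\su_N\su_N'\|_2\lesssim D_N^{1/2}c_N^2N^{1/2},\qquad\|\su_\alpha\su_\mu\|_2\lesssim D_\alpha^{1/2}c_\alpha c_\mu\alpha^{1/2}.
\end{equation}
The second bound is \eqref{H3}.
The first is clear if one of the points is off $\Sigma$.
Otherwise, we may conjugate so that $\tau_1,\tau_2>0$, and then $\xi_1\ne\xi_2$.
If $|\xi_1|$ and $|\xi_2|$ have ratio at most $2^9$, we divide by $\xi_1-\xi_2$ and use \eqref{H2}.
If not, we use \eqref{H3}.

From \eqref{H2}, \eqref{H3}, and H\"older's inequality, we also obtain, for $\mu,\nu\gtrsim N$,
\begin{equation}\label{tri}
\begin{gathered}
\|\su_\mu U_NU_N\|_2\lesssim D_N^{1/2}c_Nc_\mu N^{3/2},\qquad\|\su_\mu\su_\mu\su_\nu\|_2\lesssim D_N^{1/2}c_\mu c_\nu\mu^{3/2},\\
\|\su_\mu\su_\mu U_N\|_2\lesssim(D_ND_\mu)^{1/4}c_N^2(N\mu)^{3/4}.
\end{gathered}
\end{equation}

Remainders are measured in the norm
\[
\|R\|_{\cR_N}=\inf\Big\{\|F\|_1+\Big(\frac{D_N}N\Big)^{1/2}\sum_{\nu\ge128N}c_\nu\|G_\nu\|_{\cA_\nu}\ :\ R=F+\sum_{\nu\ge128N}G_\nu\Big\}.
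\]
By \eqref{H3} and \eqref{tri},
\begin{equation}\label{Rpair}
\|\sz_NR\|_1\lesssim c_NN^2\|R\|_{\cR_N},\qquad\|\su_\mu\su_\mu R\|_1\lesssim c_\mu\mu^2\|R\|_{\cR_N}\quad(\mu\gtrsim N).
\end{equation}

The next lemma says that high frequencies act on low ones only through the potentials $V_\mu$.
Put $\Delta_\mu=U_\mu^3-U_{\mu/2}^3$.

\begin{lem}\label{lem:high}
There is a dyadic constant $K$ such that for $\mu>KN$,
\[
\|S_N(\Delta_\mu-3V_\mu U_N)\|_{\cR_N}\lesssim D_Nc_Nc_\mu .
\]
\end{lem}

\begin{proof}
Define $R_N$ by
\begin{equation}\label{para}
S_Nf=S_N(U_{KN}^3)+3\sum_{\nu>KN}S_N(V_\nu U_N)+R_N .
\end{equation}
Since the energy is finite, $N\|R_N\|_1$ is bounded.
Thus $\Xi=\sup_N\|R_N\|_{\cR_N}/(D_Nc_N^2)$ is finite.
It suffices to prove the lemma with an extra factor $1+\eps\Xi$, because summation then gives $\Xi\lesssim1$.
Normalize $N=1$, and call $F$ \emph{negligible} if $SF$ obeys this bound.
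Derivatives of negligible terms are negligible.

If $\|G\|_{\cA_\mu}\lesssim c_\mu(D_\mu/\mu)^{1/2}$, then
\begin{equation}\label{GU}
\|GU\|_{\cR}+\|G\sz\|_{\cR}\lesssim D_1c_\mu^2,\qquad\|G\sz_\alpha\|_1\lesssim D_1c_\mu^2c_\alpha\alpha\quad(1\le\alpha\ll\mu).
\end{equation}
In particular, $GU_{\mu/C}=GU+\sum_{2\le\alpha\le\mu/C}Gu_\alpha$ is negligible.

With $u'=U_{\mu/K_1}$, consideration of the supports gives
\[
S\Delta_\mu=S\big((U_\mu-u')^3-(U_{\mu/2}-u')^3\big)+3S(\widetilde V_\mu u').
\]
By \eqref{GU}, we may replace $\widetilde V_\mu$ by $V_\mu$.
We now reduce the first term, and the terms $V_\mu u_\alpha$ with $2\le\alpha\le\mu/K_1$, to
\begin{equation}\label{Om}
\mu^{-2}L(\su_\mu,\su_\mu,f_\alpha)+\mu^{-1}\alpha^{-2}L(\su_\mu,\su_\mu,h_\alpha),\qquad2\le\alpha\lesssim\mu .
\end{equation}

Three nonzero points of $\Sigma$ never have sum zero.
Hence, if $K\gg K_1$, one factor in the first term is off $\Sigma$, and \eqref{char} gives the form \eqref{Om}.

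For $V_\mu u_\alpha$, let $\beta=\alpha^2/\mu$.
By \eqref{char}, $V_\mu P_\beta u_\alpha$ has the form \eqref{Om}.
Put
\[
(Y,Z,\widetilde g)=\partial_x^{-1}(1-P_\beta)(u_\alpha,w_\alpha,g_\alpha),
\]
so that $Y_t=Z_x$ and $Z_t=\cM Y_x+\widetilde g$.
Both $Y$ and $\mu^{-1}Z$ have the form $\alpha^{-2}L(\sz_{2\alpha})$; for $Y$, we use $\widehat u/\xi=\widehat w/\tau$ when $|\xi|\ll\alpha$.
Omitting the index $\mu$, we have the identity
\begin{align*}
VY_x={}&\mathcal S_1Y+\mathcal S_0Z+A_0\widetilde g-\partial_t(A_1Y+A_0Z)\\
&+\partial_x\big(A_2Y+A_1Z+(\partial_xA_0)Y_x-A_0Y_{xx}\big).
\end{align*}
By \eqref{H3}, the expressions under the derivatives have $\cR$ norm $O(D_1c_\mu^2c_\alpha)$.
In the first two terms, we insert \eqref{H4} and move the derivatives off $G$ and $H$.
Then \eqref{fixed} and \eqref{GU} give the same bound, which is summable in $\alpha$.
The term $A_0\widetilde g$ has the form \eqref{Om}.

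It remains to estimate the sum of \eqref{Om} over $\alpha$.
By \eqref{fixed}, the term with $h_\alpha$ has $L^1$ norm $O(c_\mu^2c_\alpha)$.
For $f_\alpha$, we insert \eqref{para} at frequency $2\alpha$.
By \eqref{Rpair}, the contribution of $R_{2\alpha}$ has $L^1$ norm $O(\Xi D_1c_\mu c_\alpha^2)$.

In $V_\nu U_{2\alpha}$, we write $U_{2\alpha}=U+\sum_{2\le\beta\le2\alpha}u_\beta$ and apply \eqref{tri} to $\su_\mu\su_\mu\su_\nu$.
The term with $U$ has $\cR$ norm $O(D_1c_\mu c_\nu^2)$.
By \eqref{pair}, the term with $u_\beta$ has $L^1$ norm $O(D_1c_\mu c_\nu^2c_\beta)$.
The sums over $\nu$, $\beta$, and $\alpha$ are negligible.

We are left with $(U_{2K\alpha}^3)_\alpha=L(\su_\alpha,U_{2K\alpha},U_{2K\alpha})$.
If $K\alpha\ll\mu$, then \eqref{H3} bounds its contribution in $L^1$ by $D_1c_\mu^2c_\alpha^2$.
If $\alpha\sim\mu\lesssim1$, then \eqref{tri} directly gives a negligible term.

If $\alpha\sim\mu$ is large, we rescale by $\mu$ and localize the five frequencies near a point.
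We may assume that its components have sum zero.
At least three of them are nonzero.
If three or five are nonzero, two of them form a good pair, and \eqref{pair} and \eqref{tri} give the $L^1$ bound $D_1c_\mu^4$.
If four are nonzero, the term is $L(G,U_{\mu/C})$ with $G=\mu^{-2}L(\su_\mu,\su_\mu,\su_\mu,\su_\mu)$.
It is negligible by \eqref{tri} and \eqref{GU}.
\end{proof}

The potentials are removed by a change of variables.
With $N=1$, put
\[
\Gamma_{k,\mu}=3S(A_{k,\mu}U),\qquad\Gamma_k=\sum_{\mu>K}\Gamma_{k,\mu},\qquad U^\flat=U-\Gamma_0,\qquad W^\flat=W-\Gamma_1 .
\]
We write $\Gamma$ for either $\Gamma_0$ or $\Gamma_1$.

\begin{lem}\label{lem:flat}
For $\mu>K$, we have
\begin{equation}\label{Gam}
\|\partial_t\Gamma_{0,\mu}-\partial_x\Gamma_{1,\mu}\|_{\cR}+\|\partial_t\Gamma_{1,\mu}-\cM\partial_x\Gamma_{0,\mu}-\partial_xS\Delta_\mu\|_{\cR}\lesssim D_1cc_\mu .
\end{equation}
Consequently,
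\begin{equation}\label{flat}
U^\flat_t=W^\flat_x+R,\qquad W^\flat_t=\cM U^\flat_x+\partial_xS(U_K^3)+Sh+R',
\end{equation}
where $\|R\|_{\cR}+\|R'\|_{\cR}\lesssim D_1c^2$.
Moreover, for $\nu\ge16$,
\begin{equation}\label{Gam2}
\|\Gamma\|_{L^\infty_tL^2_x}\lesssim c^2,\qquad\|\Gamma\|_2^2\lesssim D_1c^4,\qquad\|\Gamma u_\nu\|_2^2\lesssim d_1c^3c_\nu^2 .
\end{equation}
In particular, the products of $R$ or $R'$ with $\sz$ or $\Gamma$ have $L^1$ norm $O(D_1c^3)$.
\end{lem}

\begin{proof}
For \eqref{Gam}, we use Lemma \ref{lem:high}, the identity $V_\mu=A_{2,\mu}-\cM A_{0,\mu}$, and the Leibniz rule.
The terms with a derivative on $U$ are $L(\su_\mu,\su_\mu,\sz)$, and \eqref{H3} applies.
The others are $3S(\mathcal S_{k,\mu}U)$, and \eqref{H4} and \eqref{GU} apply.

By \eqref{fixed}, Bernstein's inequality, and \eqref{tri},
\[
\|\Gamma_{k,\mu}\|_{L^\infty_t(L^2_x\cap L^\infty_x)}\lesssim c_\mu^2,\qquad\|\Gamma_{k,\mu}\|_2^2\lesssim c^4(D_1D_\mu/\mu)^{1/2}.
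\]
This gives the first two bounds in \eqref{Gam2}.
If $\mu\not\sim\nu$, then \eqref{pair} gives
\[
\|\Gamma_{k,\mu}u_\nu\|_2^2\lesssim c_\mu^2\mu^{-1}\|\su_\mu u_\nu\|_2^2\lesssim D_1c_\mu^4c_\nu^2 .
\]
If $\mu\sim\nu$, the integral of $u_\nu^2$ over a unit square is $O(c_\nu^2\min(\mu,D_\mu))$, by \eqref{fixed} and \eqref{H1}.
Since $\Gamma_{k,\mu}$ has frequency $O(1)$, it follows that
\[
\|\Gamma_{k,\mu}u_\nu\|_2^2\lesssim c^4c_\nu^2(D_1D_\mu/\mu)^{1/2}\min(\mu,D_\mu)\lesssim D^2d_1c^4c_\nu^2 .
\]
The last step uses that either $d_\mu\le2$ or $d_\mu\le2\mu^{-\ell}d_1$.
Summation over $\mu$ completes the proof.
\end{proof}

\begin{lem}\label{lem:quartic}
Let $\mathcal Q$ be a quartic form in $u$ at scale $1$.
Assume that its symmetric symbol $q\in C_c^\infty$ vanishes near the origin and is odd on $\{(\tau,\xi):=\zeta_1+\dots+\zeta_4=0\}$.
Then
\[
\mathcal Q=\partial_tG+\partial_xH+F,\qquad\|F\|_1\lesssim D_1c^3 .
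\]
Here $G$ and $H$ are sums of quartic forms in $u$ with smooth symbols, and of terms $L(\su,\su,W_\kappa,U_\kappa)$ with a small constant $\kappa$.
All of them are supported close to the support of $q$.
Near the points $(\zeta,-\zeta,\zeta,-\zeta)$, their symbols satisfy $q=i\tau G+i\xi H$ on $\{\lambda_1=\dots=\lambda_4=0\}$.
\end{lem}

\begin{proof}
By symmetry and oddness, $q(\zeta,-\zeta,\zeta',-\zeta')=0$.
Using a partition of unity, we work near one point of the support.
If $(\tau,\xi)\ne0$ there, we divide by $\tau$ or $\xi$.
Otherwise, at least two components are nonzero.
If a nonzero component is off $\Sigma$, we estimate that factor in $L^2$ and the other three by \eqref{tri}.
So we may assume that all components lie on $\Sigma$.
The number of nonzero components is then four or two.

Suppose that it is four.
If three components agree up to sign, so does the fourth, since $3\zeta\notin\Sigma$ for $0\ne\zeta\in\Sigma$.
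Hence either the components form two good pairs, and \eqref{pair} applies, or the point is $(\zeta,-\zeta,\zeta,-\zeta)$ up to a permutation, with $\tau_1>0$.
In the latter case, on the submanifold $\{\xi=\lambda_1=\dots=\lambda_4=0\}$ we have
\[
\tau=(\xi_1+\xi_2)(\xi_1+\xi_4)(2+O(m)),
\]
and $q$ vanishes where either of the first two factors does.
Taylor's formula gives $q=i\tau G+i\xi H+\sum_j\lambda_jq_j$ with smooth coefficients.
The last sum is estimated like a term with a factor off $\Sigma$.

Suppose now that the point is $(\zeta,-\zeta,0,0)$ with $\tau_1>0$.
Put $(\tau',\xi')=\zeta_3+\zeta_4$.
Let $\beta_j=\tau_j/\xi_j$ denote the operation of replacing the $j$-th factor $u$ by $w$, and put $\beta'=\beta_3+\beta_4$.
We write $\equiv$ for equality modulo smooth multiples of the following:
\begin{itemize}
\item $\tau,\xi,\lambda_1,\lambda_2$, and their products with $\beta'$;
\item products of one of $\tau_3,\xi_3,\beta_3$ with one of $\tau_4,\xi_4,\beta_4$.
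\end{itemize}
By \eqref{H1}, \eqref{H3}, and \eqref{tri}, all such terms have the required form.

The difference $q-q(\zeta_1,\zeta_2,\zeta_3+\zeta_4,0)$ vanishes when $\zeta_3=0$ or $\zeta_4=0$.
Also $q(\zeta_1,-\zeta_1,0,0)=0$.
Hence $q\equiv q'\tau'+q''\xi'$ with smooth $q',q''$.
Since $\tau'-\gamma\xi'=\tau-\gamma\xi-\lambda_1-\lambda_2$, we have $\tau'\equiv\gamma\xi'$ and
\[
\gamma^2\xi'\equiv\gamma\tau'\equiv\gamma\xi'\beta'\equiv\tau'\beta'\equiv(m+\xi'^2)\xi'+\sum_{j=3,4}(\tau_j\beta_j-m\xi_j-\xi_j^3).
\]
The factor $\gamma^2-m-\xi'^2$ does not vanish.
So only terms $L(\su,\su,U_\kappa,S_\kappa g)$ remain.

By Lemma \ref{lem:flat} at a large constant frequency $C$, we have
\begin{equation}\label{Sg}
S_Cg=\partial_xS_C(U_{KC}^3)+S_Ch+R'+L(\Gamma).
\end{equation}
Multiplied by $\su\su U_\kappa$, the four terms have $L^1$ norm $O(D_1c^3)$.
This follows from \eqref{tri}, \eqref{fixed}, \eqref{Rpair}, and \eqref{tri} with \eqref{Gam2}, respectively.
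\end{proof}

\begin{lem}\label{lem:bal}
With $N=1$, the following balance laws hold.

{\rm(i)} We have
\[
\partial_t(e+G)=\partial_x(L(\sz,\sz)+H)+W^\flat Sh+F,\qquad\|F\|_1\lesssim D_1c^3,
\]
where $|G|+|H|\le c^{1/2}L(e_C)+c^{-1/2}L(|\Gamma|^2)$.

{\rm(ii)} For admissible $b$, we have
\[
\partial_t(B[b]-G)=\partial_x(B[\gamma b]+H)+F,\qquad\|F\|_1\lesssim d_1c^2 .
\]
Here $G$ and $H$ are sums of smooth quartic forms $L(\su,\su,U_C,U_C)$ and of terms $L(\su,\su,W_\kappa,U_\kappa)$ and $L(\su,\Gamma)$.
In each term, the frequency of the first factor is close to a projection of the support of $b$, and the product of the other factors has $L^2$ norm $O(D_1^{1/2}c^2)$.
\end{lem}

\begin{proof}
For (i), we differentiate
\[
\tfrac12\big((W^\flat)^2+(U^\flat_x)^2+m(U^\flat)^2\big)+\tfrac14U^4
\]
in time and use \eqref{flat}.
Apart from $W^\flat Sh$ and the terms containing $R$ or $R'$, we obtain
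\begin{multline*}
\partial_x\big(mU^\flat W^\flat-W^\flat U^\flat_{xx}+U^\flat_xW^\flat_x+WS(U_K^3)\big)\\
-\Gamma_1\partial_xS(U_K^3)+U_t\big(U^3-S(U_K^3)\big).
\end{multline*}
The term with $\Gamma_1$ is $\sum_\mu\mu^{-1}L(\su_\mu,\su_\mu,U,U_K,U_K,U_K)$, and \eqref{tri} applies.
The last term satisfies the hypotheses of Lemma \ref{lem:quartic}.

For (ii), we use Lemma \ref{lem:flat} at a constant frequency $C$ such that $S_C=1$ on both projections of the support of $b$.
Replacing $u$ by $U^\flat$ in $B[b]$ and $B[\gamma b]$ produces terms $L(\su,\Gamma)$ and $L(\Gamma,\Gamma)$.
The derivatives of the latter go into $F$.

Now apply \eqref{flux} and \eqref{flat}.
The terms with $h$ contribute $O(c^2)$ to $\|F\|_1$, and those with $R,R'$ contribute $O(D_1c^3)$.
In the terms with $U_{KC}^3$, we replace $U^\flat$ by $u$, using \eqref{tri} and \eqref{Gam2}.
What remains is a quartic form with at least two nonzero frequencies.
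On $\{\sum\zeta_j=0\}$, its unsymmetrized symbol is an even cutoff times
\[
i\xi_4^2\Big(\frac{b(-\zeta_4,\zeta_4)}{\omega(\xi_4)-\tau_4}-\frac{b(\zeta_4,-\zeta_4)}{\omega(\xi_4)+\tau_4}\Big).
\]
This is odd, so Lemma \ref{lem:quartic} applies.
The last assertion follows from \eqref{H3}, \eqref{tri}, and \eqref{Gam2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:st}]
We use the interaction Morawetz estimate in the following form.
If $\rho_t=j_x+F$ and $\rho'_t=j'_x+F'$, then integration of $\partial_t(\rho\int_{-\infty}^x\rho')$ over a period gives
\begin{equation}\label{mor}
\Big|\iint(\rho j'-j\rho')\Big|\le\|F\|_1\|\rho'\|_{L^\infty_tL^1_x}+\|F'\|_1\|\rho\|_{L^\infty_tL^1_x}.
\end{equation}
Normalize $N=1$.

\emph{Step 1: \eqref{H1} and \eqref{H4}.}
The improvement of \eqref{H4} is Lemma \ref{lem:bal} (ii).
Since $g_1=L(\sz_C)$, pairing $g_1$ with the dyadic part of \eqref{Sg} gives
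\[
\|g_1\|_2^2\lesssim c^2+D_1c^3\lesssim d_1c^2 .
\]

Let $v$ be the piece with symbol $\psi\mathbf 1_{\pm\xi>0}$, and write $|v|^2=B[\gamma b]$; note that $\gamma\ne0$ on the support.
We integrate the balance law for $b$ in time.
For every unit interval $I$, this gives
\[
\int_I\int|v|^2\,dt\,dx\lesssim d_1c^2+D_1c^3 .
\]
By frequency localization, $\|v\|_{L^\infty_xL^2_t}^2\lesssim d_1c^2$.
Since $u_1$ is a sum of terms $L(v)$, $L(\bar v)$, and $L(g_1)$, this improves \eqref{H1}.

\emph{Step 2: \eqref{H3} for $\nu\ge C_2$, where $C_2$ is a large constant.}
We apply \eqref{mor} to the law in Lemma \ref{lem:bal} (i) and to a translate of the law in Step 1, taken at frequency $\nu$.
The latter has flux $|v|^2+H'$ and density $\nu^{-1}(L(v,\bar v)+G')$.
The right-hand side of \eqref{mor} is $O(d_1c^2c_\nu^2)$.

By \eqref{H3} and \eqref{Gam2}, the corrections in Lemma \ref{lem:bal} (i) contribute $O(d_1c^2c_\nu^2)$.
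By the last assertion of Lemma \ref{lem:bal} and the Cauchy--Schwarz inequality, $G'$ and $H'$ contribute $O(D_1c^2c_\nu^3)$.
Hence the supremum $\mathcal I$ of $\iint e|v|^2$ over translations of $v$ satisfies
\[
\mathcal I\lesssim\nu^{-1}\mathcal I+d_1c^2c_\nu^2 .
\]
The part of $u_\nu$ off $\Sigma$ is controlled by Step 1.
Thus \eqref{H3} holds with $Cd_1$ in place of $D_1$ when $\nu\ge C_2$.

\emph{Step 3: \eqref{H2}.}
Now let $v=v_1$ and $B_k=B[\gamma^k\psi(\zeta_1)\psi(-\zeta_2)]$.
For $k=0,1$, let $G_k,H_k$ be the corrections for $B_k$.
A prime denotes a fixed translate.
We apply \eqref{mor} to the laws for $(B_0,B_1')$ and for $(B_0',B_1)$, and add the results.
The right-hand side is $O(d_1c^4)$.

The quartic part is $\iint(B_0B_2'-2B_1B_1'+B_2B_0')$.
On $\{\sum\xi_j=0\}$, its multiplier is
\[
\big(\gamma(\xi_1,\xi_2)-\gamma(\xi_3,\xi_4)\big)^2=(\xi_1+\xi_4)^2(4+O(m)),
\]
where the $O(m)$ term is smooth.
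So this part equals
\begin{equation}\label{quart}
4\|\partial_x(v\overline{v'})\|_2^2+O(mD_1c^4).
\end{equation}
Products of two corrections contribute $O(D_1c^{9/2})$.
By \eqref{H3}, so do the terms containing $W_\kappa$ or $\Gamma$; for $\Gamma$, we pair each of its two high-frequency factors with a piece $\su$.
There remains a sextic form with a smooth symbol and at least four nonzero frequencies.

First take the translation to be zero.
The sextic form is then twice
\[
\mathcal T=B_0H_1-B_1H_0+B_1G_1-B_2G_0 .
\]
We compute its mean value on the plane wave $u=2\cos(\omega(k)t+kx)$.
Put $\psi_0=\psi(\omega(k),k)$ and $\gamma_0=\omega'(k)$.
The mean of $\mathcal T$ is $\psi_0^2$ times that of $H+\gamma_0G$, where $G=G_1-\gamma_0G_0$ and $H=H_1-\gamma_0H_0$.

These are corrections for $b=(\gamma-\gamma_0)\psi(\zeta_1)\psi(-\zeta_2)$.
Write $\xi_j=\eta_j+k$ for odd $j$ and $\xi_j=\eta_j-k$ for even $j$.
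To first order in the $\eta_j$, we have $b=\frac12\psi_0^2\omega''(k)(\eta_1-\eta_2)$.
By \eqref{char} and \eqref{flux}, the quartic source on $\{\lambda_1=\dots=\lambda_4=0\}$ has the first-order symbol
\[
3i\,\frac{k^2}{2\omega(k)}\,\frac{\psi_0^2\omega''(k)}2\big\{(\eta_1+\eta_2+\eta_3-\eta_4)-(\eta_1-\eta_2-\eta_3-\eta_4)\big\}.
\]
After symmetrization in $(1,3)$ and $(2,4)$, the brace becomes $\xi$.
On the other hand, $\tau=\gamma_0\xi$ to first order.
The last assertion of Lemma \ref{lem:quartic} now shows that the mean of $\mathcal T$ is
\[
\frac{3k^2\omega''(k)}{4\omega(k)}\psi_0^4=\Big(\frac32+O(m)\Big)\psi_0^4 .
\]
Its positivity is due to the defocusing sign.

Let $\widetilde v$ be the piece with symbol $(3\xi^2\omega''/4\omega)^{1/6}\varphi^2$.
The symmetric symbol of $\mathcal T-|\widetilde v|^6$ then vanishes at $(\zeta,\zeta,\zeta,-\zeta,-\zeta,-\zeta)$ whenever $\tau=\omega(\xi)$.
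To estimate its integral, we localize near points with total frequency zero.
There are three cases.
\begin{itemize}
\item If two components vanish, Step 2 gives the bound $\|\su\su\su\|_2\|\su U_\kappa U_\kappa\|_2\lesssim D^{1/2}d_1c^4$.
\item If at most one component vanishes and there is a good pair, then \eqref{pair}, \eqref{H2}, and \eqref{fixed} give the bound $D_1c^{9/2}$.
\item Otherwise, the point is $(\zeta,\zeta,\zeta,-\zeta,-\zeta,-\zeta)$ with $\zeta\in\Sigma$, up to a permutation.
The symbol is a smooth combination of the $\lambda_j$ and of the $\xi_i+\xi_j$ with $i\le3<j$.
Then \eqref{H1} and \eqref{H2} give the bound $D_1c^5$.
\end{itemize}
Together with \eqref{quart}, this yields $\|\widetilde v\|_6^6\lesssim D^{1/2}d_1c^4$.
By Step 1, the same bound holds for $u_1$, and hence for all pieces.

For a general translation, the sextic form is now bounded by
\[
\|\su\su\su\|_2\|\su U_CU_C\|_2\lesssim D^{3/4}d_1c^4 .
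\]
In view of \eqref{quart}, this improves \eqref{H2}.

\emph{Step 4: \eqref{H3} for $16\le\nu\le C_2$.}
Step 3 applies equally to a cutoff $\varphi$ that equals $1$ on longer arcs.
So the first bound in \eqref{pair} holds with $D^{3/4}$ in place of $D$.
The equations give $(S-S_{1/C_2})w=L(\su)+\sum_{\alpha\sim1}L(g_\alpha)$.
Therefore,
\[
e\lesssim e_{1/C_2}+L(|\su|^2)+\sum_{\alpha\sim1}L(|g_\alpha|^2),
\]
where the pieces have $|\xi|\le2$.
On $\Sigma$, the support of $u_\nu$ has $|\xi|\ge8$, so these pieces form good pairs with $u_\nu$.
The other terms are covered by Steps 1 and 2.
This completes the descent.
\end{proof}

From now on, $D$ is a constant.
We return to purely spatial projections.

\begin{lem}\label{lem:short}
Assume \eqref{hyp} on a time interval $J$ with $1\le|J|\le2$, and define $U_M$ by reflection from $J$.
Then, for $M\ge K$,
\[
\Big\|\int_JP_1\partial_x(u^3-U_M^3)\,dt\Big\|_{L^2}\lesssim c_1c_M,\qquad\Big\|\int_JP_1\partial_x(u^3)\,dt\Big\|_{L^2}\lesssim c_1^{3/2}.
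\]
\end{lem}

\begin{proof}
Here $d_N\lesssim1$.
By Bernstein's inequality and \eqref{H1}, $\|\int P_2R\,dt\|_{L^2}\lesssim\|R\|_{\cR}$.
Integrate the second expression in \eqref{Gam} over a period.
Since $\Delta_\mu$ is even in time, we obtain $\|\int_JP_1\partial_x\Delta_\mu\,dt\|_{L^2}\lesssim c_1c_\mu$.
Summation over $\mu>M$ gives the first bound.
The second follows from the first and $\|U_K^3\|_{L^\infty_tL^2_x}\lesssim c_1^{3/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:acl}]
Normalize $N=1$, so that $d_1\lesssim1$, and put $A=c^{-1/4}$.
Every subinterval of $[0,T]$ of length at most $1$ is the difference of two with length in $[1,2]$.
So the second bound in Lemma \ref{lem:short} holds for such intervals too.
We integrate by parts in Duhamel's formula.
It follows that, on a time interval of length $O(A)$, $P_1\vec u$ is within $O(Ac^{3/2})$ of a free solution in the quadratic energy norm.
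Also $\|P_1u\|_{L^4}\lesssim c^{1/2}$ and $\|P_1u_t\|_{L^4}\lesssim c$.
Hence $E_1$ varies by $O(Ac^{5/2})=O(c^{9/4})$ on such an interval.
This settles the case $T\le2A$, which includes the case that the original $N$ is bounded.

On free solutions, $S=P_1$.
By the rapid decay of the kernel of $S$, the same estimates give
\[
\int e(t)\,dx=E_1(t)+O(c^{9/4})\qquad(A\le t\le T-A).
\]
Finally, integrate Lemma \ref{lem:bal} (i) between two such times.
We have $\int|G|\,dx\lesssim c^{5/2}$ and $\|F\|_1\lesssim c^3$.
Since $h$ is supported at $t=0,T$, the term $W^\flat Sh$ contributes $O(A^{-1}c^2)$.
Thus $\int e\,dx$ varies by $O(c^{9/4})$ on $[A,T-A]$.
\end{proof}

\section{Proof of Theorem \ref{thm:def}}\label{sec:def}

By well-posedness in $\cH^1$ and time reversal, it suffices to consider smooth solutions on $[0,T]$ with $T\ge3$.
Let $m=1$, $R=\|\vec u_0\|_{\cH^s}$, $2\delta=s+\frac12$, and $\ell\ge28/\delta$.
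Define
\[
\gamma_N^2=\sup_{M\ge N}\,\sup_{0\le t\le T}\Big(\frac MN\Big)^{2\delta}\frac{E_M(t)}{M^3},
\]
and let $\gamma_{N,0}$ be the same quantity with $t=0$ only.

Take a dyadic $\rho$ with $1\le\rho(TN^2)^{-1/\ell}<2$, and rescale the frequency $N/\rho$ to $1$.
Since $E_M\lesssim E_N$ for $M\le N$, the condition \eqref{hyp} holds with $\eps=C\rho^{3/2}\gamma_N$.
If $\eps\ll1$ and $\rho\ll N$, Proposition \ref{prop:acl} gives $\gamma_N^2\le\gamma_{N,0}^2+C\eps^{9/4}$.
Hence
\begin{equation}\label{env}
\gamma_N\le2\gamma_{N,0},
\end{equation}
provided that $\rho^{14}\gamma_N\ll1$ and $\rho\ll N$.

Let $N_*$ be dyadic with $N_*^\delta\sim C(1+R)T^{14/\ell}$, where $C$ is large.
For $N\ge N_*$, Bernstein's inequality gives $E_N(0)\lesssim N^2\|P_N\vec u_0\|_{\cH^0}^2$.
Thus $\gamma_{N,0}\lesssim RN^{-2\delta}$, so that $\rho^{14}\gamma_{N,0}\ll1$ and $\rho\ll N$.
The condition for \eqref{env} holds for large $N$, because the energy is finite.
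Since $\gamma_N\lesssim\gamma_{2N}$, downward induction proves \eqref{env} for all $N\ge N_*$.

Summing and using $2\delta<2s+1$, we obtain, for $N\ge N_*$,
\begin{equation}\label{tail}
\|(1-P_N)\vec u(t)\|_{\cH^s}^2\lesssim\sum_{M\ge N}M^{2s+1}\gamma_{M,0}^2\lesssim\sum_{M\ge N}M^{2s}\|P_M\vec u_0\|_{\cH^0}^2\lesssim R^2 .
\end{equation}
In addition, $\|P_{N_*}\vec u(t)\|_{\cH^s}^2\lesssim N_*^3\gamma_{N_*}^2\lesssim N_*^3R^2$.
Taking $\ell$ large proves (i).

For (ii), let smooth data $\vec u_{0,n}$ converge in $\cH^s$ to $\vec u_0\in\cH^1$, and let $\vec u_n$ and $\vec u$ be the corresponding solutions.
We show that $\vec u_n\to\vec u$ in $C([0,T];\cH^s)$.
The number $N_*$ can be chosen independently of $n$.
The quantity $\gamma_{M,0}$ for $\vec u_{0,n}$ converges to that for $\vec u_0$, which is $O(M^{-3/2})$.
By \eqref{env},
\begin{equation}\label{lim}
\limsup_{n\to\infty}\|P_M\vec u_n\|_{L^\infty_T\cH^1}\le C\qquad(M\ge N_*),
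\end{equation}
with $C$ independent of $M$.

Fix $N\ge N_*$ and apply Lemma \ref{lem:short} after rescaling $N$ to $1$.
There we may replace $U_M$ by $P_Mu_n$, because of \eqref{lim} and
\[
\|U_M-P_Mu_n\|_{L^\infty_tL^2_x}\lesssim M^{-1}\|P_Mw_n\|_{L^\infty_tL^2_x}.
\]
This gives
\[
\lim_{M\to\infty}\limsup_{n\to\infty}\sup_{0\le t\le T}\Big\|\int_0^tP_N\partial_x\big(u_n^3-(P_Mu_n)^3\big)dt'\Big\|_{L^2}=0 .
\]
After an integration by parts, we may therefore replace $u_n^3$ by $(P_Mu_n)^3$ in Duhamel's formula for $P_N\vec u_n$.

Put $a(t)=\limsup_n\sup_{t'\le t}\|P_N(\vec u_n-\vec u)(t')\|_{\cH^0}$.
From \eqref{lim} and $H^1\subset L^\infty$,
\[
a(t)\le C\int_0^t\big(a(t')+N^{-1}\big)dt',
\]
with $C$ independent of $N$.
Hence $a(T)=O(N^{-1})$.
By \eqref{tail}, the high frequencies tend to zero as $N\to\infty$, uniformly in $n$.
This proves the convergence.

Thus $\Phi$ is continuous on the dense subset $\cH^1$ of $\cH^s$, with values in the complete metric space $C(\R;\cH^s)$ of locally uniform convergence.
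The points of $\cH^s$ at which the oscillation of $\Phi$ vanishes form a $G_\delta$ set containing $\cH^1$.
The map $\Phi$ extends continuously to this set, which proves (ii).
\qed

\end{document}
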